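\documentclass[11pt,twoside,a4paper]{amsart}

\title{Essential representations of product systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exl}[Thm]{Example}
\newtheorem{Question}[Thm]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TX}{\mathcal{T}_X}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\begin{abstract}
We determine the monoids over which every faithful product system of $C^*$-correspondences has a non-zero essential representation: they are the Ore monoids with a countable cofinal subset. If such a monoid embeds in a group, then the irreducible essential representations separate the points of the reduced covariance algebra. We also prove a measurable version of the existence theorem for Ore submonoids of locally compact groups.
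\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a monoid with unit $e$, and let $\A$ be a $C^*$-algebra. A \emph{product system} over $P$ (see \cite{fowler}) is a family $X=(X_p)_{p\in P}$ of $C^*$-correspondences over $\A$, with $X_e=\A$, together with an associative multiplication which induces isomorphisms $X_p\otimes_\A X_q\to X_{pq}$. Multiplication by $X_e$ is given by the module actions. We call $X$ \emph{faithful} if $\A$ acts faithfully on the left of each $X_p$, and \emph{full} if each $X_p$ is full. A single correspondence is the same thing as a product system over $\N=\{0,1,2,\dots\}$.

\emph{In all that follows, $\A$ is non-zero and left actions are non-degenerate.} Square brackets around a set of vectors denote its closed linear span.

A \emph{representation} of $X$ on a Hilbert space $H$ is a multiplicative map $\psi:\bigsqcup_pX_p\to\B(H)$, linear on each $X_p$, such that $\psi(x)^*\psi(y)=\psi(\lb x,y\rb)$ for $x,y\in X_p$. It is \emph{essential} if $[\psi(X_p)H]=H$ for every $p$. A representation of a $C^*$-algebra generated by a copy of $X$ is called essential if its restriction to $X$ is, and a state is called essential if its GNS representation is.

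Hirshberg \cite{hirshberg} proved that the essential representations of a full, faithful correspondence $E$ separate the points of the Cuntz--Pimsner algebra $\OO_E$. Skeide constructed essential representations without fullness, treated $W^*$-correspondences \cite[Theorems 8.2, 8.3]{skeide unit}, and extended the existence result to continuous product systems over $[0,\infty)$ \cite{skeide cont}. Over other semigroups, two cases have been studied. When $\A$ acts by compact operators, being essential is the same as being Cuntz--Pimsner covariant, and over Ore monoids this case is covered by \cite{AM,KS}. When $\A=\C$, existence is Arveson's theorem \cite{arveson 4} for the half-line. Extending \cite{murugan-sundar}, Sundar \cite{sundar} proved it for subsemigroups with non-empty interior of second countable locally compact groups in three situations: the group is abelian; the group is discrete and the semigroup is normal; or the semigroup is Ore and has an order unit.

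We find the exact range of monoids for which Hirshberg's theorem holds, with no fullness, compactness or separability assumption on the product system.

\begin{Def}
As in \cite{AM}, $P$ is an \emph{Ore monoid} if the following hold.
\begin{enumerate}
\item[(O1)] $pP\cap qP\neq\emptyset$ for all $p,q\in P$.
\item[(O2)] If $pq=pq'$, then $qt=q't$ for some $t\in P$.
\end{enumerate}
A subset of $P$ is \emph{cofinal} if it meets $pP$ for every $p\in P$.
\end{Def}

\begin{Thm}
\label{existence}
For an arbitrary monoid $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is an Ore monoid and has a countable cofinal subset.
\item[(b)] Every faithful product system over $P$ has an essential representation which is injective on $\A$.
\item[(c)] Every faithful product system over $P$ has a non-zero essential representation.
\end{enumerate}
If $P$ embeds in a group, it is enough to require {\rm(c)} for full product systems.
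\end{Thm}

When $P$ is a submonoid of a group, the role of $\OO_E$ is taken by Sehnem's covariance algebra $\OO_X=\A\times_XP$ \cite{sehnem} and its reduced version $\OO_X^r$. The latter is the $C^*$-envelope of the tensor algebra of $X$ \cite{sehnem env}. Our main result is the following.

\begin{Thm}
\label{main}
Let $P$ be a submonoid of a group. Then {\rm(a)} is equivalent to each of the following.
\begin{enumerate}
\item[(d)] For every faithful product system $X$ over $P$, the algebra $\OO_X^r$ has a faithful essential representation.
\item[(e)] For every faithful product system $X$ over $P$, the essential pure states form a dense $G_\delta$ subset of the pure state space of $\OO_X^r$.
\end{enumerate}
In particular, under {\rm(a)} the irreducible essential representations separate the points of $\OO_X^r$.
\end{Thm}

If the group generated by $P$ is amenable, then $\OO_X^r=\OO_X$. For $P=\N$ this algebra is $\OO_E$, so (d) contains the main theorem of \cite{hirshberg}, and (e) strengthens it. Without amenability, $\OO_X^r$ cannot in general be replaced by $\OO_X$ (Example \ref{nonamenable}).

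The countability condition is already forced by scalar coefficients.

\begin{Thm}
\label{hilbert}
Let $P$ be an Ore submonoid of a group. Every product system of non-zero Hilbert spaces over $P$ has a non-zero essential representation if and only if $P$ has a countable cofinal subset.
\end{Thm}

Section \ref{construction} contains the construction of essential representations, and section \ref{obstructions} the counterexamples which complete Theorems \ref{existence} and \ref{hilbert}. Theorem \ref{main} is proved in section \ref{states}. The last section concerns $E_0$-semigroups. There we extend Sundar's theorem to all Ore submonoids with non-empty interior and to $C^*$-algebra coefficients, and show that it fails for $\F_2^+\times\F_2^+$.

\section{Construction of essential representations}
\label{construction}

In this section $P$ satisfies (a). Our representation will be an inductive limit along a sequence in $P$. For Hilbert spaces, inductive limits defined by unit vectors appear in \cite{skeide simple,arveson existence}, and products of unit vectors along a cofinal sequence appear in \cite{sundar}. A correspondence need not have unit vectors. As in \cite{hirshberg}, we use an inverse limit of state spaces instead.

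Given a sequence $r_1,r_2,\dots$ in $P$, write $r_{n,m}=r_{n+1}r_{n+2}\cdots r_m$ for $0\le n<m$, and $r_{n,n}=e$.

\begin{Lemma}
\label{sequence}
There is a sequence $(r_n)$ in $P$ such that for all $n\in\N$ and $p,p',q\in P$:
\begin{enumerate}
\item[(i)] $p\,r_{n,m}\in qP$ for all large $m$;
\item[(ii)] if $qp=qp'$, then $p\,r_{n,m}=p'r_{n,m}$ for all large $m$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $S$ be countable and cofinal. List $\N\times S$ as $(n_k,s_k)$, $k\ge1$, allowing repetitions, in such a way that $n_k<k$. By (O1) we may choose $r_k$ recursively so that $r_{n_k,k-1}r_k\in s_kP$. Every $tP$ contains $sP$ for some $s\in S$. So for all $n$ and $t$ we have $r_{n,m}\in tP$ for large $m$. For (i), apply this to a $t$ with $pt\in qP$. For (ii), apply it to a $t$ with $pt=p't$.
\end{proof}

We fix such a sequence.

\begin{Lemma}
\label{chain}
Let $X$ be faithful, and let $a\in\A$ be positive of norm one. There are cyclic representations of $\A$ on Hilbert spaces $K_0,K_1,\dots$ and $\A$-linear isometries
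$$
V_n:K_{n-1}\to X_{r_n}\otimes_\A K_n \qquad (n\ge1),
$$
such that $a$ acts on $K_0$ with norm at least $1/2$.
\end{Lemma}
\begin{proof}
Consider the continuous functions on $[0,1]$ given by
$$
f(t)=\min(2t,1),\quad g(t)=\max(2t-1,0),\quad h(t)=\min(\sqrt2,t^{-1/2}).
$$
They satisfy $fg=g$ and $th(t)^2=f(t)$. We choose positive elements $d_n\in\A$ of norm one, starting with $d_0=a$. Given $d_{n-1}$, we have $g(d_{n-1})\neq0$, so by faithfulness there is $x\in g(d_{n-1})X_{r_n}$ with $\|x\|=1$. Put $d_n=\lb x,x\rb$ and $y_n=xh(d_n)$. With $a_n=f(d_n)$ we get
$$
\|a_n\|=1,\qquad \lb y_n,y_n\rb=a_n,\qquad a_{n-1}y_n=y_n .
$$

Let $S_n$ be the set of positive functionals $\varphi$ on $\A$ with $\|\varphi\|\le1$ and $\varphi(a_n)=1$. This is a non-empty weak$^*$-compact set of states. If $\varphi\in S_n$, then $b\mapsto\varphi(\lb y_n,by_n\rb)$ is positive and contractive, and its value at $a_{n-1}$ is $\varphi(a_n)=1$. This defines a continuous map $S_n\to S_{n-1}$. By compactness the inverse limit is non-empty, so there are $\varphi_n\in S_n$ with
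$$
\varphi_{n-1}(b)=\varphi_n(\lb y_n,by_n\rb)\qquad(b\in\A).
$$
Let $K_n$ be the GNS space of $\varphi_n$, with cyclic vector $\Omega_n$. The last identity says that $V_n(b\Omega_{n-1})=by_n\otimes\Omega_n$ defines an isometry, and it is clearly $\A$-linear. Finally $f(t)\le 2t$, so $\varphi_0(a)\ge1/2$.
\end{proof}

\begin{Prop}
\label{limit}
Let $K_0,K_1,\dots$ be non-degenerate representations of $\A$, and let $V_n:K_{n-1}\to X_{r_n}\otimes_\A K_n$ be $\A$-linear isometries. Then $X$ has an essential representation whose restriction to $\A$ contains $K_0$.
\end{Prop}
\begin{proof}
Set $H_{p,n}=X_p\otimes_\A K_n$. Applying $1\otimes V_n$ and then multiplying in $X$ gives isometries
$$
W_n:H_{p,n-1}\to X_p\otimes_\A X_{r_n}\otimes_\A K_n\to H_{pr_n,n}.
$$
For $x\in X_q$, define $L_x:H_{p,n}\to H_{qp,n}$ by $L_x(y\otimes\kappa)=xy\otimes\kappa$. For $x,x'\in X_q$ and $\xi,\xi'\in H_{p,n}$ we have
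\begin{equation}
\label{inner}
\lb L_x\xi,L_{x'}\xi'\rb=\lb\xi,L_{\lb x,x'\rb}\xi'\rb .
\end{equation}
By associativity, $L_xL_y=L_{xy}$ and $L_xW_n=W_nL_x$.

Declare $(p,n)$ and $(p',n')$ in $P\times\N$ equivalent if $p\,r_{n,m}=p'r_{n',m}$ for all large $m$. Let $Z$ be the set of equivalence classes. The monoid $P$ acts on $Z$ by left multiplication in the first coordinate. Each $q\in P$ acts injectively, by Lemma \ref{sequence}(ii).

For $z\in Z$, pick $(p,n)\in z$ and let $H_z$ be the inductive limit of
$$
H_{p,n}\to H_{pr_{n,n+1},n+1}\to H_{pr_{n,n+2},n+2}\to\cdots .
$$
Two representatives of $z$ give sequences with a common tail, so $H_z$ is well defined. For $x\in X_q$ the operators $L_x$ induce a map $H_z\to H_{qz}$ of norm at most $\|x\|$. Since $z\mapsto qz$ is injective, these maps combine to a bounded operator $\psi(x)$ on $H=\bigoplus_{z\in Z}H_z$. For the same reason, (\ref{inner}) gives $\psi(x)^*\psi(x')=\psi(\lb x,x'\rb)$. So $\psi$ is a representation, and $\psi|_\A$ contains $H_{e,0}\cong K_0$.

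Fix $q\in P$ and $(p,n)\in P\times\N$. By Lemma \ref{sequence}(i) there are $m\geq n$ and $p'$ with $p\,r_{n,m}=qp'$. Inside $H$ we then have
$$
H_{p,n}\subseteq H_{qp',m}=[\psi(X_q)H_{p',m}].
$$
The spaces $H_{p,n}$ span a dense subspace of $H$, so $\psi$ is essential.
\end{proof}

This also settles what happens when $X$ is not faithful.

\begin{Cor}
\label{kernels}
Let $X$ be any product system over $P$. An ideal $\J$ of $\A$ is the kernel of $\psi|_\A$ for some essential representation $\psi$ if and only if
$$
\J=\{a\in\A \mid aX_p\subseteq X_p\J\}\quad\text{for all }p\in P .
$$
In particular, if $X$ is faithful, some essential representation is injective on $\A$.
\end{Cor}
\begin{proof}
Suppose first that $X$ is faithful. Apply Lemma \ref{chain} and Proposition \ref{limit} to each positive $a$ of norm one, and take the direct sum. The result is essential and injective on $\A$.

If a proper ideal $\J$ satisfies the displayed condition, then the modules $X_p/X_p\J$ form a faithful product system over $\A/\J$, and the first paragraph applies to it. For $\J=\A$ take $H=0$.

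Conversely, let $\psi$ be essential and $\J=\ker\psi|_\A$. Then $\psi(a)=0$ if and only if $\psi(x)^*\psi(a)\psi(y)=0$ for all $x,y\in X_p$. This says that $\lb X_p,aX_p\rb\subseteq\J$, that is, $aX_p\subseteq X_p\J$.
\end{proof}

\section{Product systems with no essential representations}
\label{obstructions}

We show that each of the three conditions in (a) is needed. Two of the examples are assembled in the same way. If $P$ embeds in a group, let $Z$ be the subgroup that it generates; otherwise let $Z=P$. In both cases $P$ acts on $Z$ by right multiplication.

Suppose that we have $C^*$-algebras $\A_z$ for $z\in Z$, and full, faithful $\A_z$--$\A_{zt}$ correspondences $X_{z,t}$ for $t\in P$, with $X_{z,e}=\A_z$. Suppose also that we have associative isomorphisms $X_{z,t}\otimes X_{zt,u}\cong X_{z,tu}$, given by the module actions when $t$ or $u$ is $e$. Then
$$
\A=\bigoplus_{z\in Z}\A_z,\qquad X_t=\bigoplus_{z\in Z}X_{z,t}
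$$
define a faithful product system over $P$. It is full if $Z$ is a group.

If $\psi$ is an essential representation on $H$, then $H$ is the direct sum of the spaces $H_z=[\psi(\A_z)H]$, and
\begin{equation}
\label{pieces}
H_z=[\psi(X_{z,t})H_{zt}]\cong X_{z,t}\otimes_{\A_{zt}}H_{zt}
\end{equation}
as representations of $\A_z$. Since $X_{z,t}$ is full, $H_z=0$ if and only if $H_{zt}=0$. Hence \emph{$H=0$ as soon as one $H_z$ vanishes}.

\begin{Lemma}
\label{O1}
If {\rm(O1)} fails, then a product system of the above form has no non-zero essential representation.
\end{Lemma}
\begin{proof}
The obstruction is an atom, as in the example in \cite[section 3]{hirshberg}. Let $pP\cap qP=\emptyset$, so that $e\notin pP\cup qP$. Put $\A_z=C_0((0,1])$ if $z\in qP$, and $\A_z=C([0,1])$ otherwise. Then $\A_{zt}$ is always an essential ideal of $\A_z$.

Call $(z,t)$ \emph{exceptional} if $z\notin pP$ and $zt\in pP$. In that case neither $z$ nor $zt$ lies in $qP$, and we let $X_{z,t}=C([0,1])\oplus C([0,1])$ with the left action
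$$
f\cdot(g_1,g_2)=(fg_1,f(0)g_2).
$$
In all other cases let $X_{z,t}=\A_{zt}$, with $\A_z$ acting by multiplication.

The pair $(z,tu)$ is exceptional precisely when one of $(z,t)$ and $(zt,u)$ is. The other pair is then not exceptional, and its correspondence is the identity correspondence of $C([0,1])$. So in every case the module actions provide associative isomorphisms $X_{z,t}\otimes X_{zt,u}\cong X_{z,tu}$.

Let $\psi$ be essential. By (\ref{pieces}) with $(z,t)=(e,q)$, the ideal $C_0((0,1])$ of $\A_e$ acts non-degenerately on $H_e$. By (\ref{pieces}) with $(z,t)=(e,p)$, we have $H_e\cong H_p\oplus H_p$, and this ideal annihilates the second summand. Thus $H_p=0$, and so $H=0$.
\end{proof}

\begin{Lemma}
\label{cofinal}
If $P$ has no countable cofinal subset, then a product system of the above form has no non-zero essential representation.
\end{Lemma}
\begin{proof}
Let $Y=(Z\cup\{\infty\})^{\N}$, where $Z\cup\{\infty\}$ is the one-point compactification of the discrete set $Z$. The sets
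$$
Y_z=\{y\in Y\mid y_n\in zP\text{ for some }n\}
$$
are open and dense, and $Y_{zt}\subseteq Y_z$. Put $\A_z=C_0(Y_z)$ and $X_{z,t}=\A_{zt}$, with all operations given by multiplication of functions.

Suppose that there is a non-zero essential representation. A unit vector in $H_e$ defines a Radon probability measure $\mu$ on $Y_e$. By (\ref{pieces}), the ideal $C_0(Y_p)$ acts non-degenerately on $H_e$, so $\mu(Y_p)=1$ for every $p\in P$.

For $w\in P$ let $Y_{n,w}=\{y\mid y_n=w\}$. For fixed $n$ these sets are disjoint, so
$$
S=\{w\in P\mid \mu(Y_{n,w})>0\text{ for some }n\}
$$
is countable. Now $Y_p$ is the union of the open sets $Y_{n,w}$ with $n\in\N$ and $w\in pP$. By inner regularity one of them has positive measure. So $S$ is cofinal, a contradiction.
\end{proof}

\begin{Lemma}
\label{O2}
If {\rm(O1)} holds and {\rm(O2)} fails, then some full, faithful product system over $P$ has no non-zero essential representation.
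\end{Lemma}
\begin{proof}
Write $y\sim y'$ if $yt=y't$ for some $t\in P$. By (O1) this is an equivalence relation, and $y\sim y'$ implies $yp\sim y'p$. The converse implication is immediate. So $P$ acts on the right of $Q=P/{\sim}$ by injective maps.

Let $\A=\bigotimes_QM_2(\C)$, a simple unital $C^*$-algebra. Let $\alpha_p$ be the unital endomorphism which moves the factor indexed by the class of $y$ to the factor indexed by the class of $yp$. Then $\alpha_{pq}=\alpha_q\circ\alpha_p$. Let $X_p=\A$ with left action $\alpha_p$, and define the product of $x\in X_p$ and $y\in X_q$ to be $\alpha_q(x)y\in X_{pq}$.

If $\psi$ is essential, the images $u_p$ of $1\in X_p$ are unitaries, with $u_pu_q=u_{pq}$ and $\psi(\alpha_p(a))=u_p^*\psi(a)u_p$. Choose $p,q,q'$ with $pq=pq'$ and $q\not\sim q'$. Then $u_q=u_{q'}$, so $\psi\circ\alpha_q=\psi\circ\alpha_{q'}$. But $\alpha_q\neq\alpha_{q'}$, because they move the factor at the class of $e$ to different places. Since $\A$ is simple, $\psi=0$.
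\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Corollary \ref{kernels} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. The three lemmas give (c)$\Rightarrow$(a). When $P$ embeds in a group, the product systems that they produce are full.
\end{proof}

We turn to Hilbert spaces. The next example is in the spirit of the classical inverse systems of surjections with empty limit \cite{higman-stone}. Here the system has to be multiplicative, and we must rule out compatible families of measures as well as of points.

\begin{proof}[Proof of Theorem \ref{hilbert}]
Sufficiency follows from Theorem \ref{existence}. Suppose that $P$ has no countable cofinal subset. By (O1), the group generated by $P$ is $G=PP^{-1}$. Every $gP$ contains $pP$ for some $p\in P$, so $P\cap\bigcap_{g\in F}gP\neq\emptyset$ for each finite $F\subseteq G$.

Put $I_p=P\setminus pP$, so that $I_{pq}=I_p\sqcup pI_q$. As $P$ is not a group, it has a non-invertible element $t$, and $x\in I_{xt}$ for every $x\in P$. Thus the sets $I_p$ cover $P$. Let
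$$
\Sigma_p=\{f:I_p\to G\mid f\text{ has finite range, and }x\notin f(x)P\text{ for all }x\in I_p\}.
$$
This set contains the constant function $p$. For $f\in\Sigma_p$ and $f'\in\Sigma_q$, define $ff'\in\Sigma_{pq}$ by
$$
(ff')(x)=f(x)\quad(x\in I_p),\qquad (ff')(px)=pf'(x)\quad(x\in I_q).
$$
This product is associative, and it is a bijection $\Sigma_p\times\Sigma_q\to\Sigma_{pq}$. Hence $X_p=\ell^2(\Sigma_p)$ is a product system of non-zero Hilbert spaces.

Suppose that $\psi$ is essential and $\xi\in H$ is a unit vector. The isometries $s_f=\psi(\delta_f)$ satisfy $\sum_{f\in\Sigma_p}s_fs_f^*=1$ strongly. So $\mu_p(\{f\})=\|s_f^*\xi\|^2$ defines a discrete probability measure on $\Sigma_p$, and the restriction map $\Sigma_{pq}\to\Sigma_p$ carries $\mu_{pq}$ to $\mu_p$. By (O1), the distribution $\nu_x$ of $f(x)$ under $\mu_p$ is the same for all $p$ with $x\in I_p$. It is a discrete probability measure on $G$.

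Starting from $F_0=\emptyset$, choose $x_n\in P$ and finite sets $F_{n-1}\subseteq F_n\subseteq G$ recursively, so that
$$
x_n\in\bigcap_{g\in F_{n-1}}gP,\qquad \nu_{x_n}(F_n)>1-2^{-n-1}\qquad(n\ge1).
$$
The set $\{x_n\}$ is not cofinal, so it is contained in some $I_p$. With $\mu_p$-probability at least $1/2$, we have $f(x_n)\in F_n$ for all $n$. Take such an $f$. Since $x_n\notin f(x_n)P$, we also have $f(x_n)\notin F_{n-1}$. So the values $f(x_n)$ are all different, although $f$ has finite range. This is a contradiction.
\end{proof}

\section{Essential states of the covariance algebra}
\label{states}

Let $P$ be a submonoid of a group which satisfies (a), let $G=PP^{-1}$, and let $X$ be a faithful product system over $P$. We regard $P$ as a directed set, with $p\le q$ when $q\in pP$.

We recall what we need from \cite{sehnem}. Let $\TX$ be the universal $C^*$-algebra for representations of $X$. It is graded by $G$, and its unit fibre $\TX^e$ is the closed span of the words of degree $e$ in the elements of $X$ and their adjoints. Let $\Lambda$ be the Fock representation on $\bigoplus_pX_p$. For $b\in\TX^e$, the operator $\Lambda(b)$ preserves each $X_p$, and we write $\Lambda_p(b)$ for its restriction.

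The covariance algebra $\OO_X$ is the quotient of $\TX$ by the ideal generated by a certain ideal $\J_e$ of $\TX^e$ \cite[section 3.1]{sehnem}. This is defined by the asymptotic vanishing of $b$ on submodules of the Fock module indexed by the finite sets $F\subseteq G$. Since $X$ is faithful and $pP\cap gP$ is never empty, the submodule indexed by $F$ is the sum of the $X_p$ with $p\in P\cap\bigcap_{g\in F}gP$. So in our situation
$$
\J_e=\{b\in\TX^e\mid \lim_p\|\Lambda_p(b)\|=0\}.
$$
The algebra $\OO_X$ inherits a grading $(\B_g)_{g\in G}$. By \cite[Theorem 3.10]{sehnem}, $\A$ embeds in $\OO_X$, and a representation of $\OO_X$ which is injective on $\A$ is injective on $\B_e$. By definition, $\OO_X^r$ is the reduced $C^*$-algebra of the Fell bundle $(\B_g)$. It equals $\OO_X$ when $G$ is amenable \cite[Theorem 20.7]{exel}.

\begin{Lemma}
\label{covariance}
Every essential representation of $X$ factors through $\OO_X$.
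\end{Lemma}
\begin{proof}
Let $\psi$ be essential, and use the same letter for the representation of $\TX$. Let $b=w_k\cdots w_1$ be a word of degree $e$, where $w_i$ has degree $g_i$ and is an element of $X$ or the adjoint of one. For all large $p$, the elements $p_i=g_i\cdots g_1p$ belong to $P$. We claim that for such $p$ and for $x\in X_p$,
$$
\psi(w_i\cdots w_1)\psi(x)=\psi(\Lambda(w_i\cdots w_1)x),\qquad \Lambda(w_i\cdots w_1)x\in X_{p_i}.
$$
This follows by induction on $i$. If $w_i\in X$, use multiplicativity. If $w_i=v^*$ with $v\in X_q$, then $X_{p_{i-1}}=[X_qX_{p_i}]$, and $\psi(v)^*\psi(yy')=\psi(\lb v,y\rb y')$ for $y\in X_q$ and $y'\in X_{p_i}$.

Since $\psi$ is essential, $x\otimes\xi\mapsto\psi(x)\xi$ is a unitary $X_p\otimes_\A H\to H$. If $b$ is a finite sum of words of degree $e$ and $p$ is large, this unitary carries $\Lambda_p(b)\otimes1$ to $\psi(b)$. By approximation,
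$$
\|\psi(b)\|\le\limsup_p\|\Lambda_p(b)\|\qquad\text{for all }b\in\TX^e .
$$
So $\psi$ vanishes on $\J_e$.
\end{proof}

\begin{Prop}
\label{faithful}
$\OO_X^r$ has a faithful essential representation.
\end{Prop}
\begin{proof}
Let $\psi$ be essential and injective on $\A$. By Lemma \ref{covariance} it is a representation of $\OO_X$, and hence it is injective on $\B_e$. Let $\lambda$ be the left regular representation of $G$. Fell's absorption principle \cite[Proposition 18.4]{exel} states that in this situation $b\mapsto\psi(b)\otimes\lambda_g$, for $b\in\B_g$, extends to a faithful representation of the reduced algebra. On $X_p$ this representation is $x\mapsto\psi(x)\otimes\lambda_p$, so it is essential.
\end{proof}

Write $\D=\OO_X^r$, and let $\D_p$ be the $C^*$-subalgebra $[X_pX_p^*]$ of $\D$. Fix a countable cofinal set $S\subseteq P$. The next lemma is the familiar argument behind the Wold decomposition (compare \cite{muhly-solel,sundar}).

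\begin{Lemma}
\label{criterion}
A state $\varphi$ of $\D$ is essential if and only if $\|\varphi|_{\D_s}\|=1$ for all $s\in S$.
\end{Lemma}
\begin{proof}
Let $(\pi,H,\Omega)$ be the GNS representation, and put $L_p=[\pi(X_p)H]=[\pi(\D_p)H]$. Then $\|\varphi|_{\D_p}\|=1$ if and only if $\Omega\in L_p$. The spaces $L_p$ decrease, so $L=\bigcap_{p\in P}L_p$ equals $\bigcap_{s\in S}L_s$.

Let $x\in X_q$. Then $\pi(x)^*L_{qp}\subseteq L_p$ for all $p$. Also $\pi(x)L_t\subseteq L_{qt}\subseteq L_p$ whenever $qt\in pP$, and such a $t$ exists by (O1). Thus $L$ is invariant under $\pi(\D)$. As $\Omega$ is cyclic, $L=H$ if and only if $\Omega\in L$.
\end{proof}

\begin{Lemma}
\label{density}
For each $p\in P$, the set $R_p$ of pure states $\varphi$ with $\|\varphi|_{\D_p}\|=1$ is weak$^*$-dense in the pure state space of $\D$.
\end{Lemma}
\begin{proof}
Let $\widetilde\D$ be $\D$ if it is unital, and its unitization otherwise. Suppose that $d\in\widetilde\D$ is self-adjoint and $\varphi(d)\ge0$ for all $\varphi\in R_p$. We show that $d\ge0$.

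If $\pi$ is an irreducible representation of $\D$ and $c\in\D_p$, then every unit vector in the range of $\pi(c)$ defines a state in $R_p$. So $\pi(c^*dc)\ge0$ for all such $\pi$, and hence $c^*dc\ge0$. In the faithful representation of Proposition \ref{faithful}, an approximate unit of $\D_p$ converges strongly to $1$. It follows that $d\ge0$.

A set of states which detects positivity in this way contains every pure state in its closure, by the Hahn--Banach and Milman theorems \cite[Lemma 3.4.1]{dixmier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Then (d) is Proposition \ref{faithful}. For $s\in S$ and $k\ge1$, let $U_{s,k}$ be the set of pure states $\varphi$ with $\|\varphi|_{\D_s}\|>1-1/k$. It is open in the pure state space, and dense by Lemma \ref{density}. By Lemma \ref{criterion}, $\bigcap_{s,k}U_{s,k}$ is the set of essential pure states. The pure state space of any $C^*$-algebra is a Baire space, by a theorem of Choquet \cite[B14]{dixmier}. This proves (e).

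Conversely, for any submonoid $P$ of a group the algebra $\OO_X^r$ contains $\A$, so it is non-zero. Hence each of (d) and (e) implies (c), and therefore (a).
\end{proof}

\begin{Exl}
\label{nonamenable}
Let $\Gamma$ be a countable non-amenable group, and let $P=\N\times\Gamma$. This monoid satisfies (a). Put $X_{(n,\gamma)}=\ell^2(\Gamma)^{\otimes n}$, and define the product of $\xi\in X_{(n,\gamma)}$ and $\eta\in X_{(m,\gamma')}$ to be $\xi\otimes\lambda_\gamma^{\otimes m}\eta$. We show that the essential representations do not separate the points of $\OO_X$.

The algebra $\TX$ is generated by the unitaries $u_\gamma=1\in X_{(0,\gamma)}$ and the isometries $s_h=\delta_h\in X_{(1,e)}$, and $u_\gamma s_h=s_{\gamma h}u_\gamma$. Moving the unitaries to the right in a word shows that $\TX^e$ lies in $C^*(s_h:h\in\Gamma)\cong\OO_\infty$. This algebra is simple and survives in $\OO_X$, so $\J_e=0$ and $\OO_X=\TX$.

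On $\bigoplus_n\ell^2(\Gamma)^{\otimes n}$, the creation operators and the unitaries $\bigoplus_n\lambda_\gamma^{\otimes n}$ give a representation of $X$ in which every $u_\gamma$ fixes the vacuum. So $\|\sum_{\gamma\in F}u_\gamma\|=|F|$ in $\OO_X$ for every finite $F\subseteq\Gamma$.

In an essential representation, on the other hand, $H=\bigoplus_hs_hH=\bigoplus_hu_hs_eH$, so $u$ is a multiple of $\lambda$. By Kesten's criterion, $\|\sum_{\gamma\in F}\lambda_\gamma\|<|F|$ for some $F$. Hence no essential representation of $\OO_X$ is faithful, and direct sums of essential representations are again essential.
\end{Exl}

\section{Concluding remarks}

The construction has a normal version. Let $P$ satisfy (a), and let $X$ be a faithful product system of $W^*$-correspondences over a von Neumann algebra $\M$, with self-dual completions in the tensor products. Two faithful normal representations of $\M$ have unitarily equivalent amplifications. So, as in \cite[Theorem 8.2]{skeide unit}, a faithful normal representation $K$ of sufficiently large multiplicity satisfies $K\cong X_{r_n}\otimes_\M K$ for all $n$. Take $K_n=K$ in Proposition \ref{limit}. The proof is unchanged, since tensoring with a normal representation does not distinguish a module from its self-dual completion. All the spaces $H_{p,n}$ are normal representations of $\M$, so we obtain an essential representation which is faithful and normal on $\M$.

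There is also a measurable version. Let $P$ be a Borel submonoid of a second countable locally compact group, and let $\A$ be separable. We call $X$ \emph{measurable} if it comes with sections $\sigma_1,\sigma_2,\dots$ such that $X_p=[\sigma_i(p):i\geq1]$ for each $p$, and the $\A$-valued maps
$$
p\mapsto\lb\sigma_i(p),\sigma_j(p)\rb,\qquad (p,q)\mapsto\lb\sigma_i(pq),\sigma_j(p)\sigma_k(q)\rb
$$
are Borel. A representation $\psi$ is \emph{measurable} if each map $p\mapsto\psi(\sigma_i(p))$ is weakly Borel.

\begin{Thm}
\label{measurable}
Suppose that $P$ has non-empty interior and satisfies {\rm(O1)}. Then every faithful measurable product system over $P$ has a measurable essential representation on a separable Hilbert space which is injective on $\A$.
\end{Thm}
\begin{proof}
Condition (O2) holds by cancellation. If $P^\circ$ is the interior of $P$, then $pP^\circ$ is an open subset of $P^\circ$, so a countable dense subset of $P^\circ$ is cofinal. Thus (a) holds, and we fix $(r_n)$ as in Lemma \ref{sequence}. Apply Lemma \ref{chain} to a dense sequence of positive elements of norm one, and take direct sums. This gives separable $K_n$ and isometries $V_n$, with $K_0$ faithful.

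We use the notation of the proof of Proposition \ref{limit}. For each $n$, the spaces $H_{p,n}$ form a measurable field over $P$, generated by the sections $\sigma_i(p)\otimes\kappa$ with $\kappa$ in a countable dense subset of $K_n$. Let $H^{(n)}$ be its direct integral with respect to left Haar measure, and let $\Delta$ be the modular function. Define $\widetilde W_n:H^{(n-1)}\to H^{(n)}$, and $\psi_n(x)\in\B(H^{(n)})$ for $x\in X_q$, by
$$
(\widetilde W_nf)(pr_n)=\Delta(r_n)^{-1/2}W_nf(p),\qquad(\psi_n(x)f)(qp)=L_xf(p).
$$
These sections are taken to be zero outside $Pr_n$ and $qP$, respectively. They are measurable, because $V_n\kappa$ is a limit of linear combinations of vectors $\sigma_k(r_n)\otimes\kappa'$, and $x$ is a limit of linear combinations of the $\sigma_k(q)$.

Each $\widetilde W_n$ is an isometry which intertwines $\psi_{n-1}$ and $\psi_n$. Each $\psi_n$ is a representation by (\ref{inner}), and is measurable by Fubini's theorem. So we obtain a measurable representation $\psi$ on the separable Hilbert space $H=\varinjlim H^{(n)}$. Since $\A$ acts faithfully on every $H_{p,0}$ and $P$ has positive measure, $\psi$ is injective on $\A$.

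Fix $q\in P$. The vectors $\sigma_j(q)\sigma_i(p)\otimes\kappa$ are total in $H_{qp,m}$, so $[\psi_m(X_q)H^{(m)}]$ consists of all the sections supported in $qP$. Let $f\in H^{(n)}$. The squared distance from its image in $H^{(m)}$ to this subspace is
$$
\int_{\{p\in P\,\mid\, p\,r_{n,m}\notin qP\}}\|f(p)\|^2\,dp .
$$
This tends to $0$ as $m\to\infty$, by Lemma \ref{sequence}(i) and dominated convergence. Hence $\psi$ is essential.
\end{proof}

For $\A=\C$, a measurable essential representation on a separable space exists exactly when $X$ is the product system of an $E_0$-semigroup (see \cite{sundar}). So every measurable product system of non-zero Hilbert spaces over a monoid as in Theorem \ref{measurable} comes from an $E_0$-semigroup. After adjoining a unit, this includes the three cases of \cite{sundar}, and it applies to every countable Ore submonoid of a group.

The case of submonoids of groups which are not Ore is left open in \cite{sundar,hossain-sundar}. There the statement can fail, even with finite-dimensional fibres.

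\begin{Exl}
Let $P=\F_2^+\times\F_2^+$, where the two free monoids have generators $a,b$ and $c,d$. Let $\Sigma$ be the monoid generated by $a_i,b_i,c_i,d_i$, for $i=0,1$, with the relations
$$
a_ic_j=c_ia_j,\qquad b_ic_j=c_ib_j,\qquad b_id_j=d_ib_j,\qquad a_id_j=d_ja_i .
$$
These relations define a bijection between the mixed two-letter words in one order and those in the other. So $\Sigma$ is a $2$-graph with one vertex \cite[section 6]{kumjian-pask}. Erasing indices defines a homomorphism $\Sigma\to P$, with finite fibres $\Sigma_p$. By unique factorization, multiplication $\Sigma_p\times\Sigma_q\to\Sigma_{pq}$ is bijective. Thus $X_p=\ell^2(\Sigma_p)$ is a product system.

In an essential representation the generators become isometries, with $x_0x_0^*+x_1x_1^*=1$ for each letter $x$. If $x_iy_j=y_ix_j$ for all $i,j$, then
$$
x_ix_i^*=\sum_jx_iy_j(x_iy_j)^*=\sum_jy_ix_j(y_ix_j)^*=y_iy_i^* .
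$$
So the first three relations show that $a_0$, $c_0$, $b_0$ and $d_0$ have the same range. The isometry $a_0d_1=d_1a_0$ then maps into the ranges of both $d_0$ and $d_1$, which are orthogonal. Hence $H=0$.
\end{Exl}

Over a free monoid, by contrast, every product system of non-zero Hilbert spaces has a non-zero essential representation: take $H$ of sufficiently large infinite dimension, and choose a unitary $X_p\otimes H\to H$ for each generator $p$. So the class of monoids in Theorem \ref{existence} grows when only scalar coefficients are allowed, and we have determined the larger class only within the Ore submonoids of groups.

\begin{Question}
Over which submonoids of groups does every product system of non-zero Hilbert spaces have a non-zero essential representation? Is the answer the same for normal essential representations of faithful product systems of $W^*$-correspondences?
\end{Question}

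\end{document}
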